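\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem*{claim}{Claim}
\newtheorem*{thmzero}{Theorem~\ref{thm:main} for $\theta=0$}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{prob}{Problem}

\newcommand{\bA}{\mathsf{A}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bU}{\mathsf{U}}
\newcommand{\AU}{\mathsf{AU}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\GU}{\mathsf{GU}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\SP}{\ensuremath{\#\mathbf{P}}}
\newcommand{\IF}{\textsc{Inverse Folding}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

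\title{Unconstrained RNA inverse folding is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
RNA inverse folding asks for a sequence whose unique optimal folding is a given secondary structure. The problem has been studied since 1994, but its \NP-hardness has been established only for a variant in which the input also prescribes the bases at chosen positions. We prove that the original problem is \NP-complete. The result holds in the Watson--Crick model, in the weighted models that allow $\GU$ as the weakest pair, and with any fixed minimum hairpin length.

The proof adapts the method by which Kari, Kopecki, Meunier, Patitz and Seki showed that binary pattern tile set synthesis is \NP-hard: a rigid gadget forces every solution to implement one fixed verifier. Our gadget has six loops and is checked by hand. We also show that, with no minimum hairpin length, the problem is solvable in linear time on targets without isolated base pairs. This was known when every helix has at least three pairs.
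\end{abstract}

\section{Introduction}

An RNA molecule is a chain of four kinds of bases, and it folds back on itself as complementary bases bind. The resulting pattern of bonds, its \emph{secondary structure}, largely governs what the molecule does. This makes RNA a programmable material, from which one can build switches, sensors, and tiles that assemble into nanoscale lattices~\cite{GRA14}. In such applications the shape is chosen first, and a sequence that folds into it has to be found.

The basic combinatorial model of folding goes back to Nussinov and Jacobson~\cite{NJ80}. Each pair of bound bases earns a weight, pairs may not cross, and the molecule adopts a structure of maximum weight. The model ignores much of the physics, but it keeps the competition between alternative foldings that makes design difficult. The optimal structure of a given sequence can be computed in cubic time.

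This paper concerns the opposite direction, \emph{inverse folding}: given a target structure, find a sequence for which the target is the only optimal folding. The problem was introduced by Hofacker et al.~\cite{Hof94}, and its complexity is a long-standing question~\cite{Con03}. Schnall-Levin, Chindelevitch and Berger~\cite{SCB08} proved hardness for a generalization in which the model is part of the input. Hale\v{s}, H\'eliou, Ma\v{n}uch, Ponty and Stacho~\cite{Hal17} found two local obstructions to designability and a sufficient condition, called separability. Bonnet, Rz\k{a}\.{z}ewski and Sikora~\cite{BRS20} then proved \NP-completeness in the Watson--Crick model when the input may fix the bases at some positions. More recently, Boury, Bulteau and Ponty~\cite{BBP24} gave a linear-time algorithm for targets whose helices all have at least three pairs. They also showed that separability is \NP-complete, which does not decide the matter because a designable target need not be separable. To our knowledge, the complexity of the original problem, whose input is a structure and nothing else, has remained open.

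\subsection{Main result}

We settle this question for a whole family of models, defined in Section~\ref{sec:problem}. A \emph{base-pair model} gives positive weights to $\AU$ and $\GC$ pairs, may allow $\GU$ pairs with a weight no larger than these, and requires each pair to enclose at least $\theta\ge 0$ positions. The Watson--Crick model has unit weights, no $\GU$ pairs and $\theta=0$.

\begin{theorem}\label{thm:main}
In every fixed base-pair model, and in particular in the Watson--Crick model, it is \NP-complete to decide whether a given secondary structure is the unique optimal folding of some sequence over $\{\bA,\bC,\bG,\bU\}$.
\end{theorem}

Our hard targets contain isolated pairs, that is, helices of length one. For $\theta=0$ this cannot be avoided unless $\mathbf P=\NP$: we lower the helix length in the algorithm of~\cite{BBP24} from three to two.

\begin{theorem}\label{thm:easy}
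In every base-pair model with $\theta=0$, a target without isolated pairs has a design if and only if all its loops have degree at most four and all its loops with an unpaired base have degree at most two. A design can then be computed in linear time.
\end{theorem}

We make no claim about loop-based energy models such as the Turner model.

\subsection{Overview of the proof technique}

Our strategy comes from the proof by Kari, Kopecki, Meunier, Patitz and Seki~\cite{KKMPS} that binary pattern tile set synthesis is \NP-hard. Earlier reductions for that problem spent extra colors on dictating the solution. Kari et al.\ instead embedded a binary gadget that only one tile set of the allowed size can assemble. That tile set then verifies a truth assignment which is invisible in the pattern.

Prescribed bases play the same role in~\cite{BRS20} as those extra colors, and we remove them in the same way. From a formula $F$ we build a target $S_F$ out of copies of one gadget, and we single out a class of \emph{regular} sequences, with two properties.

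\begin{description}
\item[Property 1.] Some regular sequence is a design for $S_F$ if and only if $F$ is satisfiable.
\item[Property 2.] Every design for $S_F$ is regular.
\end{description}

The assignment is hidden in the choice between $\AU$ and $\mathsf{UA}$ on certain pairs, and a falsified clause lets three such pairs be replaced at no cost. Property~1 is proved in Section~\ref{sec:hard}. The analogue of Property~2 in~\cite{KKMPS} required a computer search; here it takes a short case analysis, given in Section~\ref{sec:gadget}. Section~\ref{sec:theta} treats $\theta>0$, and Section~\ref{sec:easy} proves Theorem~\ref{thm:easy}.

We also borrow tools from the work on RNA. The tree representation, the heights, the counting argument of Lemma~\ref{lem:height} and the local rules of Lemma~\ref{lem:local} are in essence those of~\cite{Hal17}. The use of parity of heights comes from~\cite{BBP24}. Runs of unpaired bases that outweigh the pairs between them appear in~\cite{BRS20}. We prove everything that we need about these tools.

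\section{Preliminaries}

We describe structures as trees, define the design problem, and prove a lemma about sequences whose unpaired bases are all $\bA$.

\subsection{Structures and their trees}

A \emph{structure} of length $N$ is a set $S$ of disjoint \emph{pairs} of positions in $\{1,\dots,N\}$, no two of which cross. Here $\{i,j\}$ and $\{k,l\}$ \emph{cross} if $i<k<j<l$. An unpaired position is a \emph{dot}. A pair $\{i,j\}$ with $i<j$ is \emph{isolated} if neither $\{i-1,j+1\}$ nor $\{i+1,j-1\}$ is in $S$.

Place the positions clockwise on a circle and draw the pairs as chords. The chords cut the disk into regions, called \emph{loops}. The loops are the vertices of a plane tree in which each pair is an \emph{edge} between the loops on its two sides. Each dot lies in one loop, and a loop with a dot is \emph{dotted}. Conversely, a plane tree with dots placed in its corners gives a structure, by walking around the tree from any starting point.

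A dot is \emph{attached} to its loop, and a paired position is attached to both ends of its edge. The following is immediate from the picture.

\begin{observation}\label{obs:cross}
Let positions $i,j$ be attached to loops $v,v'$, and let $e\in S$ contain neither position. Then $e$ crosses $\{i,j\}$ if and only if $e$ lies on the tree path from $v$ to $v'$.
\end{observation}

Consider an edge directed from $v$ to $u$. Its \emph{opening} position is the one at which the clockwise walk enters the side of $u$, and its \emph{closing} position is the other. Reversing the edge exchanges the two.

\subsection{The inverse folding problem}\label{sec:problem}

The bases $\bA,\bG$ are \emph{purines} and $\bC,\bU$ are \emph{pyrimidines}. Complements are given by $\ov\bA=\bU$, $\ov\bU=\bA$, $\ov\bG=\bC$ and $\ov\bC=\bG$. A base and its complement form a \emph{Watson--Crick pair}, and the sets $\{\bA,\bU\}$ and $\{\bG,\bC\}$ are the two \emph{types}.

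A \emph{base-pair model} gives rational weights $\alpha>0$ to $\AU$ and $\beta>0$ to $\GC$. It either forbids $\GU$ or gives it a rational weight $\gamma$ with $0<\gamma\le\min(\alpha,\beta)$. All other pairs are forbidden, and the order within a pair is irrelevant. The model also fixes an integer $\theta\ge0$.

A structure is a \emph{folding} of $w\in\{\bA,\bC,\bG,\bU\}^N$ if each of its pairs $\{i,j\}$ carries allowed bases and has $|i-j|>\theta$. Its weight is the sum of the weights of its pairs. If $S$ is a folding of $w$, a \emph{rival} is any other folding of $w$ whose weight is at least that of $S$. The sequence $w$ is a \emph{design} for $S$ if $S$ is a folding of $w$ and has no rival.

\begin{prob}[\IF]\ \\
\textsc{Given:} a structure $S$;\\
\textsc{Output:} ``yes'' if there is a design for $S$.
\end{prob}

The problem is in \NP. Indeed, the foldings of an interval split into disjoint classes according to the partner, if any, of its last position. Dynamic programming therefore finds the optimal weight and the number of optimal foldings in polynomial time.

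Given $S$ and $w$, the \emph{label} $\ell(v,u)$ of a directed edge is the base at its opening position. If the edge carries a Watson--Crick pair, then $\ell(u,v)=\ov{\ell(v,u)}$, and we call it an \emph{$\AU$-edge} or a \emph{$\GC$-edge} according to its type.

\subsection{Heights and covers}

Let $S$ be a folding of $w$. We call $w$ \emph{plain} if every dot carries $\bA$ and every edge carries a Watson--Crick pair. For plain $w$, we write $R$ for the set of $\AU$-edges. A \emph{component} is a connected component of the tree after $R$ is deleted.

Root the tree and give the root \emph{height} $0$. Along a directed edge the height rises by one if the label is $\bG$, falls by one if it is $\bC$, and is unchanged otherwise. A dot has the height of its loop. An edge and its two positions have the mean height of its ends.

On a clockwise walk, the height of the current loop rises at each $\bG$ and falls at each $\bC$. So two positions with complementary bases have equal heights exactly when the arcs between them are \emph{balanced}, meaning that they contain equally many $\bG$ and $\bC$.

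A \emph{cover} is a set of disjoint, non-crossing $\AU$ pairs that uses every $\bU$ and joins only positions of equal height. The set $R$ is a cover.

\begin{lemma}\label{lem:height}
Let $w$ be plain for $S$.
\begin{enumerate}
\item[(a)] In a rival, every $\bG$, $\bC$ and $\bU$ is in a Watson--Crick pair, and every pair joins positions of equal height. In particular, its $\AU$ pairs form a cover.
\item[(b)] If $\theta=0$, every cover can be extended by $\GC$ pairs to a folding with as many pairs of each type as $S$.
\item[(c)] If $R$ is the only cover and no two $\GC$-edges leave a loop with the same label, then $w$ is a design.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every allowed pair contains exactly one pyrimidine. It weighs at most $\alpha$ if this is $\bU$, and $\beta$ if it is $\bC$. In $S$ every pyrimidine attains this bound, so the same holds in a rival. As $w$ has equally many $\bG$ and $\bC$, all the $\bG$ are paired with $\bC$, and hence all the $\bU$ with $\bA$. Since pairs do not cross, the arc inside any pair is balanced.

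(b) Each pair of the cover cuts off balanced arcs, so each region of the cover contains equally many $\bG$ and $\bC$. Within each region, repeatedly pair a $\bG$ and a $\bC$ that are consecutive among those still unpaired.

(c) By (a), a rival contains $R$. By Observation~\ref{obs:cross}, each of its $\GC$ pairs then stays within one component. By hypothesis a component is a path with a constant label, so its edges have distinct heights. By (a), the $\GC$ pairs of the rival are those of $S$, a contradiction.
\end{proof}

\section{\texorpdfstring{\IF{} is \NP-hard}{Inverse Folding is NP-hard}}\label{sec:hard}

In this section and the next we fix a model with $\theta=0$, and put
\[
t=\bigl\lceil 3\max(\alpha,\beta)/\min(\alpha,\beta)\bigr\rceil\ge 3 .
\]
We first introduce the gadget and state what it forces. We then prove a lemma that lets us ignore auxiliary parts of a target, and finally give the reduction.

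\begin{definition}
A \emph{rail system} is a structure whose tree consists of vertex-disjoint paths, the \emph{rails}, joined by further edges, the \emph{rungs}. The ends of the rungs are called \emph{junctions}. Each junction is an inner vertex of its rail, lies on exactly one rung, and has no dots. No two junctions are neighbors on a rail. Every other loop has exactly $t$ dots.
\end{definition}

Each rung, with the four rail edges that meet it, is a copy of the gadget in Figure~\ref{fig:gadget}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dt/.style={circle,fill,inner sep=2.2pt},jn/.style={circle,draw,inner sep=2.2pt}]
\node[dt,label=below:$x$] (x) at (0,0) {};
\node[jn,label=below:$v$] (v) at (1.4,0) {};
\node[dt,label=below:$y$] (y) at (2.8,0) {};
\node[dt,label=above:$x'$] (xx) at (0,1.1) {};
\node[jn,label=above:$u$] (u) at (1.4,1.1) {};
\node[dt,label=above:$y'$] (yy) at (2.8,1.1) {};
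\draw[thick] (x)--(v)--(y);
\draw[thick] (xx)--(u)--(yy);
\draw[thick,dashed] (v)--(u);
\node[anchor=west] at (4,0.8) {\texttt{...(((...)(...))(...))}};
\node[anchor=west] at (4,0.3) {\texttt{AAAGAGAAACCAAAGUGAAACC}};
\end{tikzpicture}
\caption{Left: the gadget. Black loops are dotted, white loops are junctions, and the rung is dashed. Right: the gadget on its own for $t=3$, with a regular design.}
\label{fig:gadget}
\end{figure}

\begin{definition}
A sequence is \emph{regular} for a rail system if all dots carry one base $X$, all rungs carry Watson--Crick pairs of the type of $X$, all rail edges carry Watson--Crick pairs of the other type, and the label is constant along each rail.
\end{definition}

\begin{lemma}\label{lem:gadget}
Every design for a rail system is regular.
\end{lemma}

\begin{proof}
See Section~\ref{sec:gadget}.
\end{proof}

For a plain sequence, say that a position is \emph{below} an edge $f$ if it is not in $f$ and lies on the side of $f$ away from the root. Call an $\AU$-edge \emph{idle} if every dot below it has odd height. The next lemma does not assume a rail system, because we use it again in Section~\ref{sec:theta}.

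\begin{lemma}\label{lem:idle}
Let $w$ be plain for $S$, and suppose that
\begin{enumerate}
\item[(i)] every $\AU$-edge has even height and undotted ends,
\item[(ii)] no two loops of one component have the same even height, and
\item[(iii)] no two $\AU$-edges leave a loop with the same label.
\end{enumerate}
If there is a cover other than $R$, then there is one that contains all idle edges.
\end{lemma}

\begin{proof}
Among the covers other than $R$, let $M$ contain the most idle edges. Suppose that it omits one, and choose an omitted idle edge $f=\{a,b\}$ farthest from the root, with $\bA$ at $a$ and $\bU$ at $b$. The $\AU$-edges below $f$ are idle, so they are in $M$. The dots below $f$ have odd height, so $M$ does not use them. Hence no pair of $M$ has exactly one position below $f$.

Let $\{b,z\}\in M$. If $M$ does not use $a$, replace $\{b,z\}$ by $f$. If $\{a,b'\}\in M$, replace $\{b,z\}$ and $\{a,b'\}$ by $f$ and $\{b',z\}$. Call the result $M'$. No remaining pair of $M$ separates $a$ from $b$. In the second case none separates $b'$ from $a$ or $b$ from $z$ either, so none separates $b'$ from $z$; also, neither $b'$ nor $z$ is below $f$. All these positions have the height of $f$. Thus $M'$ is a cover with more idle edges than $M$, and so $M'=R$.

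In the first case, $z$ is a dot and $\{b,z\}$ crosses no edge of $R\setminus\{f\}$. By Observation~\ref{obs:cross}, the loop of $z$ is in the same component as an end of $f$. By (ii) it is that end, contrary to (i).

In the second case, $f'=\{b',z\}$ is in $R$, and $\{b,z\}$ crosses no edge of $R\setminus\{f,f'\}$. So $f$ and $f'$ have ends in one component, and by (ii) they share an end. By (iii) they leave it with different labels, so their four bases read $\bA\bU\bU\bA$ in cyclic order. Then $\{b,z\}$ and $\{a,b'\}$ cross, a contradiction.
\end{proof}

\begin{thmzero}
\IF{} is \NP-hard in every base-pair model with $\theta=0$.
\end{thmzero}

\begin{proof}
We reduce from \textsc{3-Sat}. Let $F$ be a formula with three literals in each clause.

\medskip\noindent\emph{A digraph.}
We define a digraph on vertices $1,\dots,n$. Each variable $x$ has two vertices, named $x$ and $\neg x$, joined by arcs in both directions. Each clause has three vertices $i<j<k$, one for each of its literals, with arcs $i\to j\to k\to i$. We call these arcs a \emph{triangle}. The vertex of an occurrence of a literal $\lambda$ is joined in both directions to the vertex of the opposite literal. Every arc is thus in a 2-cycle or in a triangle, and the triangles are vertex-disjoint.

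A vector $\sigma\in\{\bA,\bU\}^n$ is \emph{good} if $\sigma_i\ne\sigma_j$ on every 2-cycle and no triangle has all three entries equal to $\bA$. Reading $\bU$ as true gives a bijection between good vectors and satisfying assignments of $F$.

\medskip\noindent\emph{The target.}
Put $q_i=2(2ni^2+i)$ and $L=q_n+1$. The $q_i$ are distinct and even, and
\begin{equation}\label{eq:ap}
q_j+q_k=2q_i\quad\Longrightarrow\quad j=k=i .
\end{equation}
Indeed, the equation says that $2n(j^2+k^2-2i^2)=2i-j-k$. The right side is less than $2n$ in absolute value, so both sides vanish. Then $(j-k)^2=2(j^2+k^2)-(j+k)^2=0$.

The rail system $S_F$, sketched in Figure~\ref{fig:target}, has three kinds of rails.
\begin{enumerate}
\item The \emph{spine} has vertices $0,\dots,L$. Its vertex $0$ is the root.
\item For each $i$, the \emph{branch} $B_i$ has vertices $-L,\dots,L$. The \emph{main rung} $e_i$ joins its vertex $0$ to vertex $q_i$ of the spine. We embed the tree so that the clockwise walk visits $B_1,\dots,B_n$ in this order.
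\item For all $j\ne i$ such that $j\to i$ is \emph{not} an arc, each of the two vertices $\pm(q_j-q_i)$ of $B_i$ is joined to the middle of its own new rail with three vertices. These rungs are the \emph{plugs}.
\end{enumerate}
By \eqref{eq:ap}, for fixed $i$ the numbers $\pm(q_j-q_i)$ with $j\neq i$ are all distinct. They are also even, nonzero, and less than $L$ in absolute value. So $S_F$ is a rail system, once every loop that is not a junction receives $t$ dots in one of its corners. Its length is $O(n^4)$, and it can be computed in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (-0.3,0)--(10.7,0) node[right] {spine};
\foreach \c/\nm in {1.6/i,5.2/j,8.8/k}{
  \draw[thick,dashed] (\c,0)--(\c,1) node[midway,right] {$e_{\nm}$};
  \node[below] at (\c,0) {$q_{\nm}$};
  \draw[thick] (\c-1.5,1)--(\c+1.5,1);
  \node[above] at (\c,1) {$B_{\nm}$};
  \foreach \s in {-1,1}{
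    \draw[thick,dashed] (\c+\s,1)--(\c+\s,1.6);
    \draw[thick] (\c+\s-0.25,1.6)--(\c+\s+0.25,1.6);
  }
}
\end{tikzpicture}
\caption{The target $S_F$, not to scale. The plugs on each branch are placed symmetrically about its main rung.}
\label{fig:target}
\end{figure}

\medskip\noindent\emph{Heights.}
Let $w$ be a regular sequence with dots $\bA$, so that $w$ is plain and $R$ is the set of rungs. Let $\sigma_i$ be the label of $e_i$, directed away from the spine. Negating all heights changes neither parities nor covers, so we may assume that vertex $s$ of the spine has height $s$.

Depending on the label of $B_i$, either every vertex $s$ of $B_i$ has height $q_i+s$, or every vertex $s$ has height $q_i-s$. In both cases $B_i$ has exactly one vertex of height $q_j$. For $j=i$ it is a junction. For $j\ne i$ it is one of $\pm(q_j-q_i)$, so it is dotted exactly when $j\to i$. The vertex of height $q_j$ on the spine is a junction, and the dots below a plug have odd height. Therefore:
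\begin{enumerate}
\item[(H1)] The hypotheses of Lemma~\ref{lem:idle} hold.
\item[(H2)] The main rung $e_j$ has height $q_j$, and every $\AU$-edge other than a main rung is idle.
\item[(H3)] The dots of height $q_j$ all lie on branches, and $B_i$ has one if and only if $j\to i$.
\end{enumerate}

\begin{claim}
$R$ is the only cover if and only if $\sigma$ is good.
\end{claim}

Write $b_i$ for the position of the $\bU$ in $e_i$. The positions of $e_i$ and those below it form an arc, and these $n$ arcs are disjoint and in clockwise order. If $d_i$ is a dot on $B_i$, then within the $i$-th arc
\begin{equation}\label{eq:order}
d_i \text{ precedes } b_i \text{ if } \sigma_i=\bA,\qquad b_i \text{ precedes } d_i \text{ if } \sigma_i=\bU .
\end{equation}

Suppose that $\sigma$ is not good. Let $Z$ be a 2-cycle with equal entries or a triangle with all entries $\bA$. For each arc $j\to i$ of $Z$, choose by (H3) a dot $d_i$ of height $q_j$ on $B_i$, and replace $e_j$ by $\{b_j,d_i\}$. By Observation~\ref{obs:cross}, the new pairs cross no remaining rung. By \eqref{eq:order}, their positions occur in one of the cyclic orders
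\[
d_i\,b_i\,d_j\,b_j,\qquad b_i\,d_i\,b_j\,d_j,\qquad d_i\,b_i\,d_j\,b_j\,d_k\,b_k .
\]
In each order every new pair joins cyclic neighbors, so the new pairs do not cross each other. We have found a second cover.

Conversely, suppose that $\sigma$ is good and that there is a cover $M\ne R$. This direction uses only (H1)--(H3) and \eqref{eq:order}. By Lemma~\ref{lem:idle}, we may assume that $M$ contains every $\AU$-edge other than the main rungs. So $J=\{j: e_j\notin M\}$ is not empty. For $j\in J$, the partner of $b_j$ has height $q_j$, and by (H2) it must be a dot. By (H3) this dot lies on a branch $B_i$ with $j\to i$. The pair crosses $e_i$, so $i\in J$.

Following these arcs inside $J$, we reach a directed cycle $Z$. For each arc $j\to i$ of $Z$, the cover has a pair $\{b_j,d_i\}$ with $d_i$ on $B_i$. Number the $2|Z|$ positions of these pairs clockwise, starting at the root. By \eqref{eq:order}, if $\sigma_i=\bA$ then $d_i$ gets an odd number and $b_i$ an even one, and if $\sigma_i=\bU$ it is the other way round. A non-crossing perfect matching joins numbers of opposite parity. Hence $\sigma_j=\sigma_i$ along every arc of $Z$.

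Since $\sigma$ is good, $Z$ uses no arc of a 2-cycle. It is therefore a triangle $i<j<k$, and all its entries are $\bU$. The order is then $b_i\,d_i\,b_j\,d_j\,b_k\,d_k$, in which $\{b_i,d_j\}$ crosses $\{b_j,d_k\}$. This contradiction proves the claim.

\medskip\noindent\emph{Conclusion.}
If $F$ is satisfiable, take a regular sequence with dots $\bA$ whose vector $\sigma$ is good. By the claim and Lemma~\ref{lem:height}(c), it is a design.

Conversely, let $w$ be a design for $S_F$. By Lemma~\ref{lem:gadget} it is regular, with dots $X$ say. Let $\varphi$ be a permutation of the bases that commutes with complementation and maps $X$ to $\bA$. Then $\varphi(w)$ is regular with dots $\bA$. Suppose that its vector $\sigma$ is not good. By the claim and Lemma~\ref{lem:height}(b), $\varphi(w)$ has another folding that consists of Watson--Crick pairs and has as many pairs of each type as $S_F$. The same structure has these properties for $w$, so it is a rival. Hence $\sigma$ is good, and $F$ is satisfiable.
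\end{proof}

\begin{example}
Consider a clause with vertices $i<j<k$. We list the bases of its three main rungs and one relevant dot on each branch. A subscript $j$ stands for height $q_j$, and a bullet marks a dot. If all three literals are false, we read
\[
\bA_i\,\bA_k^\bullet\,\bU_i\quad \bA_j\,\bA_i^\bullet\,\bU_j\quad \bA_k\,\bA_j^\bullet\,\bU_k ,
\]
and every $\bU$ can switch to the next dot around the circle. If the second literal is true, we read
\[
\bA_i\,\bA_k^\bullet\,\bU_i\quad \bU_j\,\bA_i^\bullet\,\bA_j\quad \bA_k\,\bA_j^\bullet\,\bU_k .
\]
Now pairing $\bU_i$ with $\bA_i^\bullet$ would cut $\bU_j$ off from both of its listed partners.
\end{example}

The proof determines all designs for $S_F$, so it also applies to counting.

\begin{corollary}
In the Watson--Crick model, counting the designs for a target is \SP-complete.
\end{corollary}

\begin{proof}
Let $S_F$ have $r$ rails and $p$ plugs, and let $F$ have $s$ satisfying assignments. The designs with dots $\bA$ are exactly the regular sequences with dots $\bA$ and a good vector $\sigma$, and there are $2^{r+p}s$ of them. The permutations $\varphi$ are symmetries of this model, so there are $4\cdot2^{r+p}s$ designs in all. Computing $s$ is \SP-complete~\cite{Val79}, and designs can be recognized in polynomial time.
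\end{proof}

\section{Rigidity of the gadget}\label{sec:gadget}

We now prove Lemma~\ref{lem:gadget}, still with $\theta=0$. Section~\ref{sec:one} derives restrictions from rivals within one loop, and Section~\ref{sec:paths} from rivals along a short path. Section~\ref{sec:cases} shows that these restrictions leave only regular sequences.

\subsection{Rivals within one loop}\label{sec:one}

\begin{lemma}\label{lem:local}
Let $w$ be a design for a structure with at least one pair.
\begin{enumerate}
\item[(a)] All dots of a dotted loop $v$ carry the same base $d(v)$. Every edge at $v$ carries a Watson--Crick pair whose type differs from that of $d(v)$.
\item[(b)] Two edges leaving the same loop have different labels. If one of them carries $\GU$, then one label is a purine and the other is a pyrimidine.
\end{enumerate}
\end{lemma}

\begin{proof}
All new pairs below join positions attached to one loop, so by Observation~\ref{obs:cross} they cross no remaining pair.

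(a) Suppose that an edge at $v$ carries $\GU$. A dot $\bA$ or $\bG$ can take over its $\bU$, and a dot $\bC$ or $\bU$ can take over its $\bG$, with no loss of weight. So the edge carries a Watson--Crick pair. A dot of the same type could replace one of its bases, so all dots of $v$ have the other type. Two complementary dots of $v$ could be paired, so all dots of $v$ are equal.

(b) The opening and closing positions of the two edges occur in the cyclic order $o,c,o',c'$. Replace the edges by $\{c,o'\}$ and $\{c',o\}$. If the edges carry the same bases in the same order, the weight is unchanged. Now suppose that the first edge carries $\GU$, and that the labels are both purines or both pyrimidines. Each new pair then joins a purine to a pyrimidine, and contains the $\bG$ or the $\bU$ of the first edge. If the second edge carries $\AU$, $\GC$ or $\GU$, the new pairs are $\GU$ together with $\AU$, $\GC$ or $\GU$, respectively. Again the weight is unchanged. In each case we have a rival.
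\end{proof}

\subsection{Rivals along a short path}\label{sec:paths}

Let $v_0,\dots,v_k$ be a path in a rail system, with $1\le k\le3$ and with both ends dotted. Let $o_i$ and $c_i$ be the opening and closing positions of $(v_{i-1},v_i)$. In clockwise order we meet
\[
\text{the dots of } v_0,\quad o_1,\dots,o_k,\quad \text{the dots of } v_k,\quad c_k,\dots,c_1 .
\]
Delete the $k$ edges. By Observation~\ref{obs:cross}, no remaining pair crosses a chord between these positions. We may then pair any of the $o_i$ with dots of one end, and any of the $c_i$ with dots of the other end. There are enough dots because $t\ge3$, and there is no crossing because the two families can be nested within disjoint arcs. We call this an \emph{exchange}.

\begin{lemma}\label{lem:path}
Let $w$ be a design for the rail system, and put $X=d(v_0)$ and $Y=d(v_k)$.
\begin{enumerate}
\item[(a)] If $X$ and $Y$ have the same type, then $X=Y$.
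\item[(b)] If all edges of the path carry Watson--Crick pairs, then its set of labels is contained neither in $\{\ov X,Y\}$ nor in $\{X,\ov Y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y=\ov X$, delete the path and join the $t$ dots of $v_0$ to those of $v_k$ by nested pairs. We lose at most $3\max(\alpha,\beta)$ and gain at least $t\min(\alpha,\beta)$, so we get a rival.

(b) Suppose that all labels lie in $\{\ov X,Y\}$. For each $i$, either $o_i$ carries $\ov X$ and we pair it with a dot of $v_0$, or $c_i$ carries $\ov Y$ and we pair it with a dot of $v_k$. This exchange replaces each edge by a pair of the same type, so it gives a rival. If all labels lie in $\{X,\ov Y\}$, swap the roles of $o_i$ and $c_i$.
\end{proof}

When $X$ and $Y$ have different types, the two sets in (b) partition the four bases, and each set has one base of each type. So if $p$ and $q$ have different types, then one of $\{p,q\}$ and $\{p,\ov q\}$ is among these two \emph{forbidden sets}.

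\subsection{Proof of Lemma~\ref{lem:gadget}}\label{sec:cases}

Let $w$ be a design for a rail system. Consider a rung $vu$. Let $x,y$ be the rail neighbors of $v$, and $x',y'$ those of $u$, as in Figure~\ref{fig:gadget}. We call the four rail edges \emph{arms}. By Lemma~\ref{lem:local}(a), they carry Watson--Crick pairs. Any two of $x,y,x',y'$ are at distance at most three, so Lemma~\ref{lem:path} applies to them.

\medskip\noindent\emph{Step 1: the rung does not carry $\GU$.}
Suppose that it does. By symmetry let $\ell(v,u)=\bG$, so that $\ell(u,v)=\bU$. By Lemma~\ref{lem:local}(b), the arms leave $v$ with distinct pyrimidine labels and leave $u$ with distinct purine labels. Name the loops so that
\[
\ell(v,x)=\bC,\qquad \ell(v,y)=\bU,\qquad \ell(u,y')=\bA .
\]
Then $X=d(x)$ is in $\{\bA,\bU\}$. The bases $d(y)$ and $d(y')$ are in $\{\bG,\bC\}$, so they are equal, say to $Y$. The path $x,v,y$ has labels $\bG,\bU$, so Lemma~\ref{lem:path}(b) excludes $(X,Y)=(\bA,\bG)$ and $(X,Y)=(\bU,\bC)$.

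The path $x,v,u,y'$ has weight $\beta+\gamma+\alpha$. Its positions $o_1,o_2,o_3$ carry $\bG,\bG,\bA$, and $c_1,c_2,c_3$ carry $\bC,\bU,\bU$.
\begin{itemize}
\item If $(X,Y)=(\bA,\bC)$, pair $c_2,c_3$ with dots of $x$, and $o_1,o_2$ with dots of $y'$. The new pairs weigh $2\alpha+2\beta$.
\item If $(X,Y)=(\bU,\bG)$, pair $o_2,o_3$ with dots of $x$, and $c_1$ with a dot of $y'$. The new pairs weigh $\gamma+\alpha+\beta$.
\end{itemize}
Both exchanges give rivals. So the rung carries a Watson--Crick pair.

\medskip\noindent\emph{Step 2: no arm has the type of the rung.}
Suppose, by symmetry, that $vx$ does. Put $p=\ell(v,u)$. By Lemma~\ref{lem:local}(b), $\ell(v,x)=\ov p$, and $q=\ell(v,y)$ has the other type. Hence $X=d(x)$ has the type of $q$, and $Y=d(y)$ has the type of $p$. There are two cases.
\begin{itemize}
\item Neither arm at $u$ has the type of $p$. These arms then leave $u$ with labels $q$ and $\ov q$, and $d(x')=d(y')=Y$ by Lemma~\ref{lem:path}(a). The paths from $x$ to $x'$ and to $y'$ have the label sets $\{p,q\}$ and $\{p,\ov q\}$, in some order.
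\item An arm at $u$, say $ux'$, has the type of $p$. Since $\ell(u,v)=\ov p$, we have $\ell(u,x')=p$, and $d(x')=X$ by Lemma~\ref{lem:path}(a). The path $x,v,y$ has the label set $\{p,q\}$, and the path $x',u,v,y$ has the label set $\{\ov p,q\}$.
\end{itemize}
In each case both paths lead from a loop with dots $X$ to a loop with dots $Y$, and one of their label sets is forbidden. This contradicts Lemma~\ref{lem:path}(b).

\medskip\noindent\emph{Step 3: from one gadget to the whole target.}
By Step~2 and Lemma~\ref{lem:local}(a), the dots of $x,y,x',y'$ all have the type of the rung. By Lemma~\ref{lem:path}(a), they are all equal. The same two lemmas show that two dotted loops which are neighbors on a rail have equal dots. Since the tree is connected, all dots carry one base, and every rung has its type. Every rail edge has a dotted end, so it has the other type. Finally, the two rail edges at an inner vertex leave it with different labels, by Lemma~\ref{lem:local}(b). These labels are therefore complementary, and the label is constant along the rail. So $w$ is regular. \qed

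\section{Models with a minimum hairpin length}\label{sec:theta}

To finish the proof of Theorem~\ref{thm:main}, fix a model with $\theta\ge1$. Some rivals used above are no longer foldings, since they pair nearby positions. We restore them by spreading the positions apart.

Build $S_F$ for the same weights with $\theta=0$, and start its numbering in a gap of the root loop. Every gap between two cyclically consecutive positions lies in one loop. We obtain $S_F^\theta$ by inserting a block into every gap.
\begin{itemize}
\item Into a gap of a dotted loop we insert $\theta$ dots.
\item A junction has three gaps. Into each of the two gaps between the rung and a rail edge we insert a \emph{short spacer}, which is one pair around $\theta$ dots.
\item Into the third gap of a junction we insert a \emph{long spacer}, which is two nested pairs around $\theta$ dots.
\end{itemize}
Any two original positions are now more than $\theta$ apart, and every pair of $S_F^\theta$ encloses at least $\theta$ positions.

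\begin{lemma}
$S_F^\theta$ has a design if and only if $F$ is satisfiable.
\end{lemma}

\begin{proof}
Let $w'$ be a design for $S_F^\theta$, and let $w$ be its restriction to the original positions. Suppose that $w$ has a rival to $S_F$ in the model with $\theta=0$. Its pairs, together with those of the spacers, form a folding of $w'$, because each spacer lies within one gap. This folding is a rival to $S_F^\theta$. So $w$ is a design for $S_F$, and $F$ is satisfiable by Section~\ref{sec:hard}.

Conversely, take a regular sequence for $S_F$ with dots $\bA$ and a good vector $\sigma$. We extend it as follows, directing all edges at a junction away from it. New dots carry $\bA$. A short spacer gets the label of the rail edge next to it. The outer edge of a long spacer gets the complement of the label of the rung, and its inner edge gets the label $\bG$. All these edges carry Watson--Crick pairs, so the sequence is plain.

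Junctions have even height, so the dots inside spacers have odd height. All other new dots lie in loops that were already dotted. Hence (H3) still holds. The plugs and the outer edges of the long spacers are idle, which gives (H2).

For (H1), the only new loops of even height are the middle loops of the long spacers. Each is undotted, and its component consists of itself and one loop of odd height. Two $\AU$-edges meet only at a junction, which they leave with different labels. So the hypotheses of Lemma~\ref{lem:idle} hold. Since \eqref{eq:order} is unchanged, the second half of the proof of the claim shows that $R$ is the only cover.

By Lemma~\ref{lem:height}(a), a rival therefore contains $R$, and pairs each $\bG$ with a $\bC$ of the same height in the same component. In a component, a given height is carried by at most two edges. If there are two, they are a rail edge and the short spacer next to it, and they have the same label. The only other way to pair their four bases joins the closing position of each to the opening position of the other. One of these two pairs consists of consecutive positions, which $\theta\ge1$ forbids. So there is no rival.
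\end{proof}

Together with Section~\ref{sec:hard} and membership in \NP, this proves Theorem~\ref{thm:main}.

\section{Targets without isolated pairs}\label{sec:easy}

In our hard targets a rung leads directly from one junction to another. When no pair is isolated, we can instead follow every $\AU$-edge by a $\GC$-edge, and so keep the heights from ever decreasing away from the root.

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
A target with no pairs is designed by $\bA^N$, so assume that there is a pair.

The degree conditions are necessary, as observed in~\cite{Hal17}. By Lemma~\ref{lem:local}(b), at most two edges leave a loop with a purine label, and at most two with a pyrimidine label. At a dotted loop all edges have one type by Lemma~\ref{lem:local}(a), so there are at most two.

Now assume that the conditions hold. Root the tree at a leaf and direct the edges downwards, away from the root. At a loop with one, two or three downward edges, give these the labels $\bG$, or $\bG,\bA$, or $\bG,\bA,\bU$, respectively. Complete every edge to a Watson--Crick pair, and put $\bA$ on all dots. This takes linear time and gives a plain sequence. No two $\GC$-edges leave a loop with the same label. By Lemma~\ref{lem:height}(c), it remains to show that $R$ is the only cover.

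Call a loop \emph{major} if it is dotted or has degree at least three. As no pair is isolated, every edge has an end that is undotted and of degree two. The upper end of an $\AU$-edge has degree at least three, so its lower end is not major. Hence every major loop other than the root is entered by an edge labeled $\bG$. No downward edge is labeled $\bC$, so
\begin{equation}\label{eq:major}
\text{a major loop has greater height than each of its proper ancestors.}
\end{equation}

Let $M\ne R$ be a cover, and choose $f\in R\setminus M$ of least height $h$. Let $v$ be the upper end of $f$, let $b$ be the position of its $\bU$, and let $\{b,z\}\in M$. If $z$ is a dot, let $v'$ be its loop. Otherwise $z$ is in an $\AU$-edge $f'\ne f$, and we let $v'$ be the upper end of $f'$. Both $v$ and $v'$ are major and have height $h$.

Suppose that $v\ne v'$. By \eqref{eq:major}, neither is an ancestor of the other, and their lowest common ancestor $r$ has height less than $h$. Only one downward edge at $r$ is labeled $\bG$, so the path from $v$ to $v'$ contains an $\AU$-edge at $r$. This edge has height less than $h$, so it is in $M$ by the choice of $f$. By Observation~\ref{obs:cross} it crosses $\{b,z\}$, a contradiction.

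So $v=v'$. This loop has degree at least three and is therefore undotted, so $f'$ is the other $\AU$-edge leaving $v$. Then $f'$ is also in $R\setminus M$ and has height $h$. By the same argument, $M$ pairs its $\bU$ with the $\bA$ of $f$. The four bases of $f$ and $f'$ read $\bA\bU\bU\bA$ in cyclic order, so these two pairs of $M$ cross. Hence $R$ is the only cover.
\end{proof}

\end{document}
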